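# Second Betti numbers and algebraic dimension of non-Kähler Calabi–Yau manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N\ge3$ and $0\le a<N$. We prove that simply connected Calabi–Yau $N$-folds of algebraic dimension $a$ have unbounded second Betti number if and only if $a\le N-2$. In that range, every sufficiently large value of $b_2$ is attained by infinitely many homotopy types. For $a=N-1$ there are still infinitely many homotopy types.

## 1. Introduction

Following Sano [S1], a *Calabi–Yau manifold* is a compact connected complex manifold $X$ with $\omega_X\simeq\mathcal O_X$ and
$$H^i(X,\mathcal O_X)=H^0(X,\Omega^i_X)=0\qquad(0<i<\dim X).$$
We write $a(X)$ for its algebraic dimension. If $\dim X\ge3$ and $a(X)<\dim X$, then $X$ is not bimeromorphic to a Kähler manifold, because a Kähler manifold with $H^2(\mathcal O)=0$ is projective.

**Previous results.** Clemens and Friedman constructed Calabi–Yau threefolds with $b_2=0$ and unbounded $b_3$ [Fr]. Lee constructed a non-Kähler fourfold [L1]. Simply connected examples of dimension $N$ and algebraic dimension $a$ with unbounded $b_2$ are known in the following cases:

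- $(N,a)=(3,1)$, by Hashimoto and Sano [HS];
- $a=N-2$ for every $N\ge4$, by Sano [S1];
- $(N,a)=(3,0)$, by Sano [S2, §4].

To my knowledge these are the only known cases; see also the recent survey [L2]. We settle all cases with $a<N$.

**Theorem A.** *Let $N\ge3$. There is $b_0(N)$ such that, for every $0\le a\le N-2$ and every $b\ge b_0(N)$, there are simply connected Calabi–Yau $N$-folds $X$ with*
$$a(X)=a,\qquad b_2(X)=b,\qquad b_3(X)\text{ arbitrarily large.}$$

**Theorem B.** *Let $N\ge3$, and consider the simply connected Calabi–Yau $N$-folds with $a(X)=N-1$.*

1. *Their second Betti numbers are bounded by a constant depending only on $N$.*
2. *They realize infinitely many homotopy types.*

The unboundedness of $b_2$ is new for all $N\ge4$ and $0\le a\le N-3$. In particular, it holds in every dimension $N\ge3$ for manifolds without nonconstant meromorphic functions. Theorem B is also new, and shows that the range in Theorem A is sharp among non-Moishezon manifolds. The remaining value $a=N$ is tied to the open boundedness problem for projective Calabi–Yau varieties, and we make no claim about it.

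**Method.** In §§2–3 we construct threefolds of algebraic dimension $0$ and $1$ with a special action of $(\mathbb Z/2)^2$. We use the idea of Hashimoto and Sano of gluing two threefolds by an automorphism of infinite order and then smoothing. The difficulty is to keep two involutions with divisorial fixed loci while destroying all meromorphic functions.

In §4 we raise the dimension in two ways. One is the Borcea–Voisin product in the form of Cynk and Hulek [CH]. The other takes quotients of principal elliptic bundles, of the kind used by Calabi–Eckmann and Goldstein–Prokushkin [GP].

In §5 we reduce Theorem B(1) to a boundedness theorem of Birkar, Di Cerbo and Svaldi [BDS].

Throughout, $G=\{1,\sigma_1,\sigma_2,\tau\}\simeq(\mathbb Z/2)^2$. Singular cohomology has rational coefficients unless stated otherwise.

## 2. A K3 surface in a rational threefold

### 2.1. The surface

Let $Q=\{x_0^2=x_1^2+x_2^2\}\subset\mathbb P^2$, and let $\sigma_i$ change the sign of $x_i$. Let $F\to Q$ be the total space of $\mathcal O_Q(1)$, completed by a section at infinity. Its finite points are written $[x_0:x_1:x_2:u]$, and $G$ leaves the coordinate $u$ unchanged. Thus $\sigma_i$ fixes the two fibres $x_i=0$ pointwise, and $\tau$ acts by $u\mapsto-u$ on the two fibres $x_0=0$.

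Put $u_1=u$ and $u_2=x_0-u$. Let $\tilde F$ be the blow-up of $F$ at the four points given by $x_i=u_i=0$, $i=1,2$.

The surface $\tilde F$ has an extra symmetry. Write
$$(x_0,x_1,x_2)=(t^2+1,\,2t,\,t^2-1),\qquad t'=\frac{t(u-2)}{u-2t^2}.$$
The map $(t,t')$ is the composite of the elementary transformations at the four points. It exhibits $\tilde F$ as the blow-up of $\mathbb P^1\times\mathbb P^1$ at four points of the diagonal. The exceptional curves are the strict transforms of the fibres $x_1x_2=0$, and the section at infinity maps onto the diagonal. We have $\sigma_1(t,t')=(-t,-t')$ and $\sigma_2(t,t')=(1/t,1/t')$. Hence the exchange $t\leftrightarrow t'$ is an automorphism of $\tilde F$ commuting with $G$.

The space $\mathcal W=H^0(\tilde F,-2K_{\tilde F})^G$ consists of the invariant quartic forms in $(x,u)$ vanishing doubly at the four points. It contains
$$x_1^2x_2^2,\quad x_1^2u_2^2,\quad x_2^2u_1^2,\quad u_1^2u_2^2,\quad u_1u_2(x_1^2-ux_0).\tag{1}$$
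The first four are the squares of generators of the ideal $(x_1,u_1)(x_2,u_2)$. So $\mathcal W$ has no base points on $\tilde F$.

Fix a general $\Phi\in\mathcal W$. The double cover $\pi:D\to\tilde F$ given by $y^2=\Phi$ is a K3 surface. Let $G$ act on $D$, leaving $y$ unchanged.

Let $e,e'$ be the fibre classes of the genus one fibrations $t,t'$ on $D$. The four fibres of $t$ over $x_1x_2=0$ are $R_j+C_j$, $1\le j\le4$. Both components are smooth rational curves, and $C_j$ lies over an exceptional curve of $\tilde F\to F$. We have $e\cdot e'=2$ and $e\cdot R_j=e'\cdot R_j=0$. Put
$$R=\sum R_j,\qquad \Pi=\pi^*H^2(\tilde F)=\langle e,e',R_1,\dots,R_4\rangle,\qquad K=(\Pi^\perp)^G\subset H^2(D).$$

**Lemma 2.1.**

1. *The fixed locus of $\sigma_i$ on $D$ consists of two of the $R_j$, which are exchanged by $\tau$. The involution $\tau$ has eight fixed points.*
2. *Each of $t,t'$ has exactly four reducible fibres, each consisting of one $R_j$ and one other curve.*
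3. *The space $K$ is four-dimensional, negative definite, and spanned by divisor classes.*

*Proof.* (1) The fixed locus of $\sigma_i$ lies over $x_i=0$ and contains the two curves $R_j$ there. So $\sigma_i$ is antisymplectic, its fixed locus is a smooth curve, and it equals these two curves. Then $\tau$ is a symplectic involution, so it has eight fixed points.

(2) On a fibre of $F$ with $x_0x_1x_2\ne0$, the forms (1) span all quartics in $u$. Squares have codimension two in this space. Hence a general $\Phi$ is a square on none of these fibres. Over $x_0=0$, the form $x_1^2x_2^2+u_1^2u_2^2$ has distinct roots, and therefore so does $\Phi$. This proves the claim for $t$. The exchange of factors acts on $\mathcal W$, so the claim for $t'$ follows.

(3) By the Lefschetz formula, the traces of $\sigma_1,\sigma_2,\tau$ on $H^2(D)$ are $2,2,6$. So $\dim H^2(D)^G=8$, while $\dim\Pi^G=4$. Invariant classes are orthogonal to the holomorphic $2$-form, so they are algebraic. The Hodge index theorem gives definiteness. ∎

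For an integral class $w\in K$, let $T_w\in\operatorname{Aut}D$ be translation by the degree zero line bundle $w$ on the fibres of $t$. It commutes with $G$. Hence it preserves each $R_j$, and therefore every fibre component. We let automorphisms act on classes by push-forward. For a divisor class $x$,
$$T_w(x)=x+(x\cdot e)w-\Big(x\cdot w+\tfrac12(x\cdot e)w^2\Big)e.\tag{2}$$
Indeed, $T_wx-x-(x\cdot e)w$ is trivial on the generic fibre and orthogonal to all fibre components, so it is a multiple of $e$. The multiple is determined by the fact that $T_w$ is an isometry.

In the same way, $t'$ gives automorphisms $T'_w$ satisfying (2) with $e'$ in place of $e$.

### 2.2. The threefold

**Lemma 2.2.** *There are a smooth projective rational $G$-threefold $Z$, an equivariant map $Z\to Q$ with general fibre $\mathbb P^1\times\mathbb P^1$, and an equivariant embedding over $Q$ of $D$ as an anticanonical divisor of $Z$, with the following properties.*

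1. *The reducible fibres of $Z\to Q$ are $S_j+P_j$, $1\le j\le4$. Here $P_j\simeq\mathbb P^2$ has normal bundle $\mathcal O(-1)$, $S_j|_D=R_j$, and $P_j|_D=C_j$ is a conic in $P_j$.*
2. *The fixed locus of $\sigma_i$ consists of two of the $S_j$, together with one point $p_j\in P_j\setminus D$ in each of the two corresponding planes. The involution $\tau$ has eight fixed points, all on $D$.*
3. *The image of $H^2(Z)\to H^2(D)$ is $L=\Pi+\mathbb Q\xi$ for some $\xi\in K$. The normal bundle $\nu$ of $D$ satisfies $\nu\cdot e=8$, $\nu\cdot R_j=4$ and $\nu\cdot e'\ge0$.*

*Proof.* With $s=x_1^2$, write $\Phi=q_0s^2+q_2s+q_4$, where $q_r$ is a form of degree $r$ in $(u,x_0)$. For general $\Phi$ we have $q_0\ne0$, and $q_2^2-4q_0q_4$ vanishes at none of $u_1=0$, $u_2=0$, $x_0=0$. It suffices to check this on $x_1^2x_2^2+u_1^2u_2^2$, for which the discriminant is $x_0^4+4u_1^2u_2^2$.

Choose a linear factor $\ell=u-\lambda x_0$ of the discriminant, so that $\lambda\ne0,1$. Completing the square gives
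$$\Phi=\beta^2-4\ell\gamma$$
with invariant forms $\beta,\gamma$ of degrees $2,3$. By adding a multiple of $u\ell$ to $\beta$, we arrange that $\gamma$ has no $u^3$ term. The coefficient of $u^2$ in $\beta$ is then nonzero.

On $F\times_QF$, with fibre coordinates $u,v$, consider
$$D_0=\{\ell v^2+\beta v+\gamma=0\}.$$
Its class is $2\{u=\infty\}+2\{v=\infty\}+\mathcal O_Q(3)$, which is anticanonical.

The three coefficients have no common zero on $F$. Indeed, $\beta$ does not vanish at infinity, and a finite common zero would be a singular point of $\{\Phi=0\}$ on $\{\ell=0\}$. No such point exists, because $\lambda\neq0,1$. So $y=2\ell v+\beta$ identifies $D_0$ with the double cover $y^2=\Phi$ of $F$. It has four nodes, and its minimal resolution is $D$.

Let $Z$ be the blow-up of $F\times_QF$ at these nodes. Then $D$ is anticanonical and (1) holds.

Before blowing up, $\sigma_i$ fixes two fibres pointwise. On each exceptional plane over these fibres it fixes a line and a point. The point is not on $D$, by Lemma 2.1(1). The fixed points of $\tau$ are the eight points with $x_0=0$ and $u,v\in\{0,\infty\}$. By Lemma 2.1(1) they all lie on $D$. This proves (2).

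Let $U,U'$ be the pullbacks to $D$ of $\{u=\infty\}$ and $\{v=\infty\}$. The image of $H^2(Z)$ is spanned by $e$, the $C_j$, $U$ and $U'$. Since $U=e+e'-R$, it equals $\Pi+\mathbb QU'$. Take for $\xi$ the component of $U'$ orthogonal to $\Pi$. Finally,
$$\nu=2U+2U'+6e-2\sum C_j=2U'+2e'.$$
As $U'$ is effective, $U'\cdot e=2$ and $U'\cdot C_j=0$, this gives (3). ∎

## 3. Calabi–Yau threefolds with a $G$-action

**Proposition 3.1.** *Let $\varepsilon\in\{0,1\}$. There is a $G$-module $I_\varepsilon$ such that, for every $m\ge1$, there are simply connected Calabi–Yau threefolds $Y$ with a $G$-action satisfying:*

1. *$\tau$ acts freely, and the fixed locus of each $\sigma_i$ is a smooth divisor with two components, exchanged by $\tau$;*
2. *$a(Y)=\varepsilon$;*
3. *$H^2(Y)\simeq I_\varepsilon\oplus\mathbb Q[G]^m$;*
4. *$\dim H^3(Y)^G$ is as large as we wish.*

The proof occupies this section.

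### Step 1. The gluing maps

Choose nonzero, pairwise orthogonal integral classes $w_1,w_2,w_3\in K$ orthogonal to $\xi$. Put $T=T_{w_1}$ and $\theta=T_{w_3}$. Put $\psi=T'_{w_2}$ if $\varepsilon=0$, and $\psi=\mathrm{id}$ if $\varepsilon=1$. By (2), $d:=\psi\nu\cdot e\ge8$.

For $k\ge1$ set
$$g_1=T^{kd},\qquad g_2=T^{-8k}\psi.$$
In $g_1\nu+g_2\nu$ the multiples of $w_1$ cancel, and (2) gives
$$g_1\nu+g_2\nu=\nu+\psi\nu+4n_ke,\qquad n_k=k^2d(d+8)|w_1^2|.\tag{3}$$

The space $L_0=\langle\xi,R_1,\dots,R_4\rangle$ is fixed pointwise by $T$, $\theta$ and $\psi$. Moreover,
$$T^lL=L_0+\langle e,\ e'+2lw_1\rangle,\qquad T'_{w_2}L=L_0+\langle e',\ e+2w_2\rangle.$$
It follows that $w_3$ is orthogonal to $g_1L+g_2L$, and that
$$g_1L\cap g_2L=\begin{cases}L_0&(\varepsilon=0),\\ L_0+\mathbb Qe&(\varepsilon=1).\end{cases}\tag{4}$$
In both cases this intersection is orthogonal to $g_1e=e$ and to $g_2e$.

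### Step 2. The curves to be blown up

Let $\Gamma_2$ be the image under $\theta$ of a general member of $\pi^*\mathcal W$. Its class is $4e+4\theta e'-2R$. Hence
$$\Gamma_2\cdot R_j=\Gamma_2\cdot C_j=4,\qquad \Gamma_2\cdot w_3=8w_3^2\ne0.\tag{5}$$
We also have
$$\Gamma_2\cdot g_2C_j=4(e+\theta e')\cdot g_2e-4>0.$$
For $\varepsilon=1$ this holds because $g_2e=e$. For $\varepsilon=0$ it holds because $e\cdot g_2e=-2w_2^2\ge4$.

The class $M=\nu+\psi\nu-\Gamma_2$ has degree $4$ on $R_j$ and degree $d-4\ge4$ on $C_j$. So it is very ample, with vanishing $H^1$, on every fibre of $t$. For $n\gg0$, therefore, $M+4ne$ is ample and its sections take arbitrary values on any $G$-orbit.

Call a $G$-linearization of a line bundle on $D$ *good* if all stabilizers act trivially on the fibres. A good linearization is unique if it exists, since $\sigma_1$ and $\sigma_2$ have fixed points.

By Lemma 2.2(2), $\sigma_i$ acts on $\nu$ by $1$ at its fixed points, and $\tau$ acts by $-1$ at its fixed points. So the natural linearizations of $\nu\otimes\psi\nu$ and $g_1\nu\otimes g_2\nu$ are good. So are those of $\mathcal O(\Gamma_2)$ and of $\mathcal O(4e)$, the latter being pulled back from $Q/G$. By averaging, the invariant sections of $M+4ne$ have no base points for $n\gg0$.

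Fix $m$ and take $k\gg0$. Choose smooth fibres $F_1,\dots,F_{4m}$ of $t$ forming $m$ free orbits. Let $\Gamma_1$ be the divisor of a general invariant section of $M+4(n_k-m)e$. By (3),
$$\textstyle\sum F_l+\Gamma_1+\Gamma_2\ \text{ is the divisor of an invariant section of }g_1\nu\otimes g_2\nu.\tag{6}$$
By Bertini's theorem, each $\Gamma_i$ is smooth, avoids the fixed points of $\tau$, and meets the curves $R_j$ and $g_iC_j$ transversally at distinct points. It is connected, being nef and big. It meets every $g_iC_j$.

### Step 3. An equivariant smoothing

Embed $D$ in two copies of $Z$ by $g_1^{-1}$ and $g_2^{-1}$. A class $A$ on the $i$-th copy then restricts to $g_i(A|_D)$.

Let $Z_1$ be the blow-up of the first copy along the $F_l$ and then along the strict transform of $\Gamma_1$. Let $Z_2$ be the blow-up of the second copy along $\Gamma_2$. The strict transform of $D$ in each is anticanonical and isomorphic to $D$. The curves $\Gamma_i$ are transversal to the $S_j$, so the description of the fixed loci in Lemma 2.2(2) remains valid on $Z_i$.

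Let $Y_0=Z_1\cup_DZ_2$. This is a proper normal crossing $G$-variety with trivial dualizing sheaf (see [HS, §2]). By (6), the sheaf
$$\mathcal T^1_{Y_0}=N_{D/Z_1}\otimes N_{D/Z_2}$$
is equivariantly trivial. In particular, $Y_0$ is $d$-semistable and has a semistable log structure.

We use the logarithmic Bogomolov–Tian–Todorov theorem [KN, FP]. It says that the log smooth deformation functor of a proper log smooth saturated space with trivial log canonical bundle is smooth. So its hull is a power series ring over $\mathbb C[[z]]$, where $z$ is the smoothing parameter.

The tangent space of this hull surjects onto that of the Kuranishi space of $Y_0$. Indeed, the sequence
$$0\to\mathcal T_{\log}\to\mathcal T_{Y_0}\to\mathcal O_D\to0$$
and $H^1(\mathcal O_D)=0$ show that all locally trivial directions are attained. The $z$-direction maps to a generator of $H^0(\mathcal T^1_{Y_0})=\mathbb C$. Hence the Kuranishi space is smooth.

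A vector field on $Y_0$ is tangent to the K3 surface $D$, so it vanishes on $D$. Since $H^0(T_{Z_i}(-D))=H^0(\Omega^2_{Z_i})=0$, it is zero. Thus the Kuranishi family is universal, and $G$ acts on it.

Linearize the action on the base, and choose an invariant tangent vector with nonzero image in $H^0(\mathcal T^1_{Y_0})$. Restricting to the corresponding line gives a semistable smoothing $\mathcal Y\to\Delta$ with a fibrewise $G$-action. We shrink $\Delta$ as needed, and let $Y_z$ be a very general fibre.

### Step 4. Topology and the Calabi–Yau conditions

The Mayer–Vietoris sequence gives $H^1(\mathcal O_{Y_0})=H^2(\mathcal O_{Y_0})=0$. So the same vanishing holds on $Y_z$ and on $\mathcal Y$, and the trivialization of the dualizing sheaf extends.

For $p=1,2$, the residue sequence gives $H^0(Z_i,\Omega^p(\log D))=0$. Semicontinuity for $\Omega^p_{\mathcal Y/\Delta}(\log Y_0)$ then gives $H^0(\Omega^p_{Y_z})=0$. Hence $Y_z$ is Calabi–Yau.

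The group $\pi_1(Z_i\setminus D)$ is normally generated by a meridian of $D$. This meridian is contractible in a fibre of the exceptional divisor over $\Gamma_i$. The manifold $Y_z$ is obtained by gluing the two complements along a circle bundle over $D$, so it is simply connected.

The same description gives the standard exact sequence
$$H^{p-2}(D)\to H^p(Y_0)\to H^p(Y_z)\to H^{p-1}(D).$$
Its middle map is restriction from $H^p(\mathcal Y)=H^p(Y_0)$, so it is equivariant. Thus $H^2(Y_z)=H^2(Y_0)/\mathbb Q[Z_2]$, and $H^3(Y_0)$ injects into $H^3(Y_z)$.

Let $E_l,E',E''$ be the exceptional divisors over $F_l,\Gamma_1,\Gamma_2$. A class in $H^2(Y_0)$ is a pair
$$\Big(A-\sum b_lE_l-c_1E',\ \ B-c_2E''\Big),\qquad A,B\in H^2(Z),\tag{7}$$
whose two restrictions to $D$ agree.

Intersect this condition with $w_3$. The class $w_3$ is orthogonal to $g_1L+g_2L$, and hence to $e$ and to $\Gamma_1+\Gamma_2$. So (5) gives $c_1=-c_2=:c$. By (6), the condition becomes
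$$g_1\big(A|_D-c\nu-b'e\big)=g_2\big(B|_D+c\nu\big),\qquad b'=\sum b_l-4mc.\tag{8}$$

The class $[Z_2]$ has $c=1$. So $H^2(Y_z)$ is identified with the subspace $c=0$. Subtracting $\sum b_l$ times the fibre class from $A$ gives
$$H^2(Y_z)\simeq I_\varepsilon\oplus\mathbb Q[G]^m,\qquad I_\varepsilon=\{(A,B):g_1(A|_D)=g_2(B|_D)\}.$$
By (4), the isomorphism class of $I_\varepsilon$ is independent of $k$ and $m$.

Since $H^3(D)=0$, the group $H^3(Y_0)$ surjects onto $H^3(Z_1)$, which contains $H^1(\Gamma_1)$. Hence
$$\dim H^3(Y_z)^G\ge2g(\Gamma_1/G).$$
The map $\Gamma_1\to\Gamma_1/G$ has $\Gamma_1\cdot R=16$ ramification points, and $\Gamma_1^2\to\infty$ as $k\to\infty$. So the right side tends to infinity.

### Step 5. The algebraic dimension

We have $\operatorname{Pic}\mathcal Y=H^2(\mathcal Y,\mathbb Z)$ and $\operatorname{Pic}Y_z=H^2(Y_z,\mathbb Z)$. As $z$ is very general, $h^0$ takes its generic value on $Y_z$ for each of the countably many line bundles on $\mathcal Y$. So their sections on $Y_z$ extend to $\mathcal Y$.

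Consequently, every effective divisor on $Y_z$ has a multiple which is the restriction of an effective divisor $\mathcal D$ on $\mathcal Y$ containing neither $Z_1$ nor $Z_2$. Write the class of $\mathcal D|_{Y_0}$ as in (7). Then $A$ and $B$ are effective.

The class in (8) lies in $g_1L\cap g_2L$, so it is orthogonal to $g_1e$ and $g_2e$. This gives
$$A|_D\cdot e=8c,\qquad B|_D\cdot e=-8c.$$
The divisor $D$ is ample on a general fibre of $Z\to Q$, so both numbers are nonnegative. Therefore $c=0$, and $A$ and $B$ are supported in fibres. In particular $h^0(Z_1,n\mathcal D-D)=0$ for all $n$. By semicontinuity,
$$h^0(Y_z,n\mathcal D)\le h^0(Y_0,n\mathcal D)\le h^0(Z,nB)=O(n).$$
Hence $a(Y_z)\le1$.

Suppose $\varepsilon=0$. Then (4) and (8) give $B|_D\in L_0$. The class $B$ is a combination of the fibre class and the $S_j$, so it is a combination of the $S_j$ alone. A rational function on $Z$ with poles only on the $S_j$ comes from $Q$. It has no poles on the $P_j$, so it is constant. Thus $h^0(Z,nB)\le1$, and $a(Y_z)=0$.

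Suppose $\varepsilon=1$. Then the maps $Z_i\to Q$ glue. The pullback to $Y_0$ of a line bundle of degree one on $Q$ has $h^0=2$ and $h^1=0$. Its sections deform, so $a(Y_z)=1$.

### Step 6. The fixed loci

At each of its eight fixed points on $Y_0$, the involution $\tau$ acts by $-1$ on
$$T\mathcal Y=TD\oplus N_{D/Z_1}\oplus N_{D/Z_2}.$$
These fixed points are therefore isolated in $\mathcal Y$, and $\tau$ acts freely on $Y_z$.

Along the union of the two copies of a surface $S_j$ fixed by $\sigma_i$, the involution $\sigma_i$ acts on $\mathcal Y$ as a reflection. This union is reduced and connected, so it deforms to a smooth connected fixed surface in $Y_z$. The only other fixed points on $Y_z$ are the deformations of the points $p_j\in Z_1,Z_2$. We remove them by flops.

Consider $p_j\in Z_i$, and let $\sigma$ be the involution fixing it. Choose $q\in\Gamma_i\cap g_iC_j$. Then $\sigma q\ne q$. The line in $P_j$ through $q$ and $\sigma q$ is invariant and not pointwise fixed, so it passes through $p_j$.

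Its strict transform $\ell\subset Z_i$ is disjoint from $D$. It is a $(-1)$-curve on the blown-up plane, whose normal bundle has degree $-1$ on $\ell$. So $N_{\ell/Z_i}=\mathcal O(-1)^{\oplus2}$. We choose these eight disjoint curves $G$-equivariantly. They deform uniquely to disjoint $(-1,-1)$-curves in $Y_z$, one through each isolated fixed point.

Let $Y$ be the flop of $Y_z$ along these curves. The action of $G$ extends to $Y$. The exceptional divisor over $\ell$ is $\ell\times\ell^+$, where $\ell^+$ is the flopped curve. At the isolated fixed point, $\sigma$ acts on the normal space of $\ell$ by the scalar $-1$. So it acts trivially on $\ell^+$. Since $\sigma$ reverses the sign of the $3$-form, its eigenvalues along $\ell^+$ are $(1,1,-1)$. The other two involutions move $\ell$ to a disjoint curve, so they acquire no new fixed points. This proves (1).

These flops preserve the Calabi–Yau conditions, the fundamental group and the algebraic dimension. By the blow-up formula they also preserve rational cohomology as a $G$-module. This proves Proposition 3.1. ∎

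### Proof of Theorem A for $N=3$

Forget the group action. Blow up any number $r\ge1$ of smooth fibres, take a general $\Gamma_1\in|M+(4n_k-r)e|$, and omit Step 6. Steps 3–5 give simply connected Calabi–Yau threefolds with
$$a=\varepsilon,\qquad b_2=r+\dim I_\varepsilon,\qquad b_3\ge2g(\Gamma_1).$$
The last bound tends to infinity with $k$. ∎

## 4. Higher dimensions

Call a Calabi–Yau manifold $X$ *marked* if it carries an involution $\iota$ whose fixed locus is a nonempty smooth divisor, and $X/\iota$ is simply connected. Write $k(X)$ for the number of components of this divisor. A superscript $+$ denotes $\iota$-invariant cohomology.

For $n\ge1$, let $X_{n,n}$ be a double cover of $\mathbb P^n$ branched along a smooth hypersurface of degree $2n+2$. It is marked. In the notation $X_{n,a}$, the subscripts are the dimension and the algebraic dimension.

We use two standard facts.

- Smooth blow-ups preserve $H^i(\mathcal O)$ and $H^0(\Omega^i)$. For a smooth finite quotient, these groups inject into the invariants upstairs.
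- If a discrete group acts properly on a simply connected manifold, the quotient is simply connected exactly when the group is generated by elements having fixed points (Armstrong [Ar]).

### 4.1. Products

Let $X_1,X_2$ be marked. Blow up $X_1\times X_2$ along the product of the fixed divisors, and divide by $(\iota_1,\iota_2)$. Call the result $X_1*X_2$. For projective manifolds this is the construction of [CH].

**Lemma 4.1.** *Suppose $\dim X_1\ge2$. Then $X=X_1*X_2$ is a simply connected marked Calabi–Yau manifold, and*
$$a(X)=a(X_1)+a(X_2),\qquad k(X)=k(X_1)+k(X_2),$$
$$b_2(X)=b_2^+(X)=b_2^+(X_1)+b_2^+(X_2)+k(X_1)k(X_2).$$
*Moreover, $H^3(X_1;\mathbb Z[\frac12])^+$ injects into $H^3(X;\mathbb Z[\frac12])^+$.*

*Proof.* The manifold $X$ is the crepant resolution of the transversal $A_1$ singularities of $(X_1\times X_2)/(\iota_1,\iota_2)$. Each $\iota_i$ acts by $-1$ on the top form and on the top cohomology of $\mathcal O_{X_i}$. So the Künneth formula gives the Calabi–Yau conditions.

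The involution $(\iota_1,1)$ descends to $X$. In the transversal charts $(x^2,y/x)$ and $(y^2,x/y)$ it is a reflection. Its fixed locus is the disjoint union of the images of the strict transforms of $\operatorname{Fix}\iota_1\times X_2$ and $X_1\times\operatorname{Fix}\iota_2$. The statements on cohomology follow from the blow-up formula and $b_1(X_1)=0$.

By Armstrong's theorem, $\pi_1(X_i)$ is generated by products $ss'$ of two lifts of $\iota_i$ to the universal cover which have fixed points. Such lifts are involutions. We have $(ss',1)=(s,s'')(s',s'')$, and similarly for the other factor. Armstrong's theorem now shows that $X$ is simply connected, and hence so is $X/\iota$.

Finally, $H^1(\mathcal O_{X_1})=0$, so every line bundle on $X_1\times X_2$ is an exterior product. By the Künneth formula, the field of meromorphic functions on the product is generated by those of the factors. ∎

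### 4.2. Elliptic bundles

Let $Y$ be as in Proposition 3.1. Then $X_{3,\varepsilon}:=Y/\tau$ is a marked Calabi–Yau threefold, because $\tau$ preserves the $3$-form and $Y/G$ is simply connected. It has $k=2$ and $H^*(X_{3,\varepsilon})^+=H^*(Y)^G$.

Now take $\varepsilon=0$. Let $\alpha_i$ be the character of $G$ with $\alpha_i(\sigma_i)=-1$ and $\alpha_i(\sigma_{3-i})=1$. The group acts on the $3$-form by $\chi=\alpha_1\alpha_2$.

Choose a line bundle $\mathcal M$ on $Y$ whose class generates a copy of $\mathbb Q[G]$. For a character $\alpha\ne1$ put
$$\mathcal M_\alpha=\bigotimes_{g\in G}(g^*\mathcal M)^{\alpha(g)},\qquad P_\alpha=(\mathcal M_\alpha\setminus\text{zero section})/2^{\mathbb Z}.$$
Then $c_1(\mathcal M_\alpha)\ne0$ in $H^2(Y)$, and $P_\alpha$ is a principal bundle with fibre $E=\mathbb C^*/2^{\mathbb Z}$.

Permuting the tensor factors gives canonical isomorphisms $g^*\mathcal M_\alpha\simeq\mathcal M_\alpha^{\alpha(g)}$. These lift the $G$-action to $P_\alpha$. Over $\operatorname{Fix}\sigma_i$ there are two cases.

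- If $\alpha(\sigma_i)=1$, then $\sigma_i$ acts trivially on the fibres.
- If $\alpha(\sigma_i)=-1$, then the bundle is canonically trivial there, and $\sigma_i$ acts by inversion on $E$.

Consider the following three cases.

| Quotient | $P$ | $G_0$ |
|---|---|---|
| $X_{4,0}$ | $P_{\alpha_1}$ | $\langle\sigma_1\rangle$ |
| $X'_{4,0}$ | $P_\chi$ | $G$ |
| $X'_{5,0}$ | $P_{\alpha_1}\times_YP_{\alpha_2}$ | $G$ |

In each case $P$ has a nowhere vanishing top form, and $G_0$ is its stabilizer. The fixed locus of each $\sigma_i\in G_0$ is smooth of codimension two, with eight components. The fixed loci of $\sigma_1$ and $\sigma_2$ are disjoint, since $\tau$ acts freely.

Blow up the fixed loci of the $\sigma_i\in G_0$ and divide by $G_0$. The result is a manifold with trivial canonical bundle, which we name as in the first column.

**Lemma 4.2.** *These three manifolds are simply connected, Calabi–Yau, and of algebraic dimension $0$. The first is marked by $\sigma_2$, with $k=1$. Moreover,*
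$$H^2(P)^G=H^2(Y)^G,\qquad H^3(Y)^G\hookrightarrow H^3(P)^G.$$

*Proof.* Let $V$ be the sum of the one or two characters defining $P$, and let $r=\dim V$.

*Calabi–Yau conditions.* The Leray spectral sequence for $\mathcal O_P$ has terms $H^p(\mathcal O_Y)\otimes\Lambda^qV$. The graded pieces of the natural filtration on $\Omega_P^\bullet$ have spaces of sections $H^0(\Omega_Y^p)\otimes\Lambda^qV$. In both cases the first factor is trivial for $p=0$, is $\chi$ for $p=3$, and vanishes otherwise. In each row of the table, $G_0$-invariants occur only for $(p,q)=(0,0)$ and $(3,r)$. This gives the required vanishing.

*Cohomology.* Take $G$-invariants in the Serre spectral sequence of $P\to Y$. The terms $E_2^{0,1}$ and $E_2^{1,1}$ contribute nothing. The invariant part of $E_2^{0,2}$ is spanned by the orientation classes of the elliptic factors. The differential $d_2$ sends these to the classes $\pm c_1(\mathcal M_\alpha)\otimes y_\alpha$, where $y_\alpha$ is a nonzero class in $H^1$ of the corresponding factor. These classes are independent, which proves both statements on cohomology.

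*Algebraic dimension.* It follows that a $G$-invariant effective divisor on $P$ has zero class on the fibres $E^r$. So it misses the general fibre. Apply this to the sum of the translates of the polar divisor of a meromorphic function. The function is then constant on general fibres, so it comes from $Y$. Thus $a(P)=a(Y)=0$.

*Fundamental group.* The group $\pi_1(P)$ is generated by the fundamental groups of the elliptic factors. For each factor, some $\sigma_i\in G_0$ acts by inversion on a copy of $E$ in $P$. Every lattice translation of $\mathbb C$ is a product of two lifts of the inversion, and these lifts have fixed points. So the group of lifts of $G_0$ to the universal cover of $P$ is generated by elements with fixed points. This persists after blowing up, and Armstrong's theorem applies.

*The marking.* The fixed locus of $\sigma_2$ on $X_{4,0}$ is the image of the smooth divisor $P|_{\operatorname{Fix}\sigma_2}$. The two components of this divisor are exchanged by $\sigma_1$. ∎

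### 4.3. Proof of Theorem A for $N\ge4$

By Proposition 3.1 and Lemma 4.2, each of
$$b_2^+(X_{3,0}),\quad b_2^+(X_{3,1}),\quad b_2^+(X_{4,0}),\quad b_2(X'_{4,0}),\quad b_2(X'_{5,0})$$
equals $m$ plus a constant. For fixed $m$, the corresponding third Betti number can be made arbitrarily large. This settles $(N,a)=(4,0)$ and $(5,0)$.

In all other cases take the following product, omitting the last factor if its dimension is $0$:
$$X=\begin{cases}
X_{3,1}*X_{a-1,a-1}&\text{if }N-a=2,\\
X_{3,0}*X_{3,1}*X_{a-1,a-1}&\text{if }N-a=5,\\
X_{3,0}^{*i}*X_{4,0}^{*j}*X_{a,a}&\text{if }N-a=3i+4j,\ \ i,j\ge0.
\end{cases}$$
Every integer $N-a\ge2$ is covered, and there are always at least two factors. By Lemma 4.1, $X$ is a simply connected Calabi–Yau $N$-fold with $a(X)=a$.

Vary the first factor and keep the others fixed. Then $b_2(X)$ is $m$ plus a constant, and $b_3(X)$ is unbounded for each $m$. ∎

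### 4.4. Proof of Theorem B(2)

Let $S$ be the K3 surface
$$\{x^2=q(z),\ y^2=h(z)\}\subset\mathbb P(1,1,1,1,2),$$
where $q$ and $h$ define a smooth plane conic and a smooth plane quartic meeting transversally. Let $\sigma_1$ and $\sigma_2$ change the signs of $x$ and $y$ respectively. The rulings of the quadric $x^2=q(z)$ give classes $h_1,h_2$ on $S$. They are exchanged by $\sigma_1$ and fixed by $\sigma_2$.

For an odd prime $p$, apply the first construction in the table to $S$, with $\mathcal M=\mathcal O(ph_1)$. Then $c_1(\mathcal M_{\alpha_1})=2p(h_1-h_2)$. The proof of Lemma 4.2 shows that the quotient $X_{3,2}$ is a simply connected Calabi–Yau threefold of algebraic dimension $2$.

Here $\tau$ has fixed points on $P=P_{\alpha_1}$. At each of them, $\sigma_1$ and $\sigma_2$ act as $\operatorname{diag}(-1,1,-1)$ and $\operatorname{diag}(1,-1,1)$. So $\sigma_2$ still induces a marking of $X_{3,2}$.

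Topologically, $P$ is the product of $S^1$ and the circle bundle of $\mathcal M_{\alpha_1}$. By the Gysin sequence, $h_1-h_2$ has order $p$ in the cohomology of that circle bundle with coefficients $\mathbb Z[\frac12]$. Its product with the generator of $H^1(S^1)$ is $G$-invariant, since both factors transform by $\alpha_1$.

Thus $H^3(X_{3,2};\mathbb Z[\frac12])^+$ has $p$-torsion. By Lemma 4.1, so does $H^3$ of $X_{3,2}*X_{N-3,N-3}$ for $N\ge4$. As $p$ varies, we obtain infinitely many homotopy types in each dimension. ∎

## 5. Proof of Theorem B(1)

The notation of this section is independent of the previous ones. We use the following results.

**(W)** [Na, Corollary 2.4, Theorem 2.5]. Consider a genus one fibration over a complex manifold $B$, smooth outside a normal crossing divisor. Its Jacobian extends uniquely to a minimal Weierstrass model $p:W\to B$, which has canonical Gorenstein singularities. If the fibration has a meromorphic section, it is bimeromorphic to $W$ over $B$. There is a line bundle $\mathcal L$ with
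$$K_W=p^*(K_B+\mathcal L),\qquad R^1p_*\mathcal O_W=\mathcal L^{-1},\qquad H^0(\mathcal L^{12})\neq0.$$

**(M1)** [Go]. A projective $\mathbb Q$-factorial klt pair $(B,\Delta)$ of numerical log Kodaira dimension zero has a log minimal model, on which $K+\Delta\equiv0$.

**(M2)** [Bi, Theorem 1.8]. Let $J\to B'$ be a contraction of normal projective varieties with $J$ smooth. Suppose that $K_J\sim E\ge0$, that $E$ is vertical, and that every prime divisor of $B'$ is dominated by a prime divisor not contained in $E$. Then a $K_J$-MMP over $B'$ terminates and contracts $E$.

**(Bd)** [BDS, Theorem 1.4]. In each dimension, the projective klt varieties with $K\sim0$ that have an elliptic fibration with a rational section over a rationally connected base are bounded up to isomorphism in codimension one.

Let $X$ be a simply connected Calabi–Yau $N$-fold with $a(X)=N-1$, and let $\Omega$ be its holomorphic volume form. We construct a variety $V$ to which (Bd) applies, and show that $b_2(X)\le3\rho(V)$.

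### Step 1. The Jacobian

Take a modification $\mu:X'\to X$ and an algebraic reduction $f:X'\to B$ with connected fibres. Here $X'$ is smooth, and $B$ is smooth and projective.

Every line bundle on $X'$ has degree zero on the general fibre. Otherwise a power of it or of its dual, twisted by an ample bundle from $B$, would give $a(X)=N$. So the general fibre has genus one, and every divisor is vertical.

By Hironaka's flattening theorem [Hi] and resolution of singularities, we may assume that every prime divisor of $X$ dominates a divisor of $B$. We may also assume that $f$ is smooth outside a normal crossing divisor. Let $p:W\to B$ be given by (W), and let $J\to W$ be a projective resolution.

Over the smooth locus, $f$ and its Jacobian have the same Hodge bundle. So $\Omega$ determines an $N$-form $\Omega_J$ there. It has the same finite $L^2$ norm as $\Omega$, and hence extends holomorphically to $J$.

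The divisor of this form on $W$ is $p^*\Theta$ for some effective $\Theta\sim K_B+\mathcal L$. As $W$ is canonical, $\operatorname{div}\Omega_J$ contains the pullback of $\Theta$. Put
$$J_0=J\setminus\operatorname{div}\Omega_J,\qquad B_0=B\setminus\Theta.$$

### Step 2. Local comparison

Suppose that a prime divisor of $X$ lies over the prime divisor $P\subset B$. Choose coordinates near a general point of $P$ with $P=\{z_1=0\}$. Fix general values of $z_2,\dots,z_{N-1}$. By Sard's theorem this cuts out of $X'$ a smooth elliptic surface $S$ over a disc.

The surface $S$ carries the $2$-form $\Omega/(dz_2\wedge\dots\wedge dz_{N-1})$. This form does not vanish identically on the curves cut out by divisors of $X$ over $P$.

A holomorphic $2$-form vanishes on exceptional curves of blow-ups. By Kodaira's canonical bundle formula, it also vanishes on multiple fibres. So these curves survive in the relatively minimal model of $S$, and the central fibre is not multiple. By Kodaira's classification, that fibre has a component of multiplicity one. Therefore $f$ has a local section at the chosen point of $P$.

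By (W), $X'$ and $J$ are bimeromorphic over a neighbourhood of this point. The map identifies $\Omega$ with $\Omega_J$, and it is holomorphic outside codimension two. Since $\Omega$ has no zeros on $X$, we obtain:

> $(*)$ Every prime divisor of $X$ has a point with a neighbourhood that is isomorphic over $B$ to an open subset of $J_0$.

In particular, no divisor of $X$ lies over a component of $\Theta$.

### Step 3. A projective model with trivial canonical class

Let $A$ be an ample divisor on $B$. By Step 2, pulling back rational functions gives
$$h^0(B,n\Theta+A)\le h^0(X,\mu_*f^*A)\qquad\text{for all }n\ge0.$$
So $\Theta$ has numerical dimension zero.

By the canonical bundle formula [Am, Theorem 0.2], $\Theta\sim_{\mathbb Q}K_B+\Delta$ for some klt pair $(B,\Delta)$. By (M1) there is a birational contraction $B\dashrightarrow B'$ on which the image of $\Theta$ is numerically trivial. That image is effective, so it is zero.

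Choose $J$ so that $J\to B'$ is a morphism. Each prime divisor of $B'$ comes from a divisor $P\not\subset\Theta$ of $B$, and $\Omega_J$ does not vanish on the strict transform of $p^{-1}(P)$. So (M2) applies.

We obtain a projective $\mathbb Q$-factorial terminal variety $V$ with $K_V\sim0$, and an elliptic fibration $V\to B'$ with a rational section. The contracted divisors are exactly the components of $\operatorname{div}\Omega_J$. Thus $V$ and $J_0$ are isomorphic in codimension one.

### Step 4. The base is rationally connected

The variety $B$ has no nonzero holomorphic forms of positive degree, since they would pull back to $X$. Also $H^0(\mathcal L^{-1})=0$. Otherwise $\mathcal L$ would be trivial, and $K_B\sim\Theta$ would be effective. The Leray spectral sequence now gives $H^1(\mathcal O_V)=H^1(\mathcal O_W)=0$.

Suppose that $B$ is not rationally connected. Let $T$ be a smooth projective model of its maximal rationally connected quotient. Then $0<r:=\dim T<N$, and $K_T$ is pseudoeffective by [GHS] and [BDPP].

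Let $\eta$ be a nonzero rational $r$-form on $T$. Write $\operatorname{div}_V\eta$ for the divisor of zeros and poles of its pullback, regarded as a rational section of $\Omega^r_V$. This divisor is pseudoeffective. Indeed, on a resolution of $V\dashrightarrow T$, the divisor of $\eta$ is the pullback of $K_T$ plus an effective divisor.

The variety $V$ is not uniruled. By Miyaoka's generic semipositivity theorem [Mi], $\Omega^1_V$ is nef on a general complete intersection curve of large degree. It has degree zero there, so every line subbundle of $\Omega^r_V$ on this curve has degree at most zero. Hence $\operatorname{div}_V\eta\equiv0$.

Since $H^1(\mathcal O_V)=0$, we get $n\operatorname{div}_V\eta=\operatorname{div}g$ for some $n>0$ and some rational function $g$. This identity also holds on $J_0$, where its left side is vertical. So $g\in\mathbb C(B)$. By $(*)$,
$$n\operatorname{div}_X\eta=\operatorname{div}_Xg.$$

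The group $\operatorname{Pic}X=H^2(X,\mathbb Z)$ is torsion free, because $X$ is simply connected. So $\operatorname{div}_X\eta=\operatorname{div}h$ for a meromorphic function $h$. Then $\eta/h$ is a nonzero holomorphic $r$-form on $X$, a contradiction.

Thus (Bd) applies to $V$. Resolving the members of a bounded family shows that
$$\rho(V)=\operatorname{rk}\operatorname{Cl}(V)\le C(N)\tag{9}$$
for a constant $C(N)$.

### Step 5. Counting divisor classes

Let $P\not\subset\Theta$ be a prime divisor of $B$. Over a general point of $P$, the variety $W$ has at most one transversal Du Val singularity. Let $n_P\ge0$ be its rank.

The divisors of $J_0$ dominating $P$ are the strict transform of $p^{-1}(P)$ and a number $s_P$ of crepant divisors. The latter correspond to the monodromy orbits on the nodes of the Dynkin diagram. Such orbits have at most three elements, so $n_P\le3s_P$.

Let $\mathrm{MW}$ be the group of rational sections of $W\to B$. Restricting divisor classes of $J_0$ to the generic fibre gives the Shioda–Tate inequality
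$$\rho(V)\ \ge\ \operatorname{rk}\mathrm{MW}+\operatorname{rk}\operatorname{Cl}(B_0)+\sum_Ps_P.\tag{10}$$

By Step 2, the divisors of $X$ over $P$ give distinct components of a Kodaira fibre with $n_P+1$ components. So there are at most $n_P+1$ of them, and there are none over $\Theta$. The subgroup of $\operatorname{Pic}X$ generated by divisors therefore has rank at most
$$\operatorname{rk}\operatorname{Cl}(B_0)+\sum_Pn_P.\tag{11}$$

It remains to treat line bundles that do not come from divisors. For $M\in\operatorname{Pic}X$, the bundle $\mu^*M$ has degree zero on the smooth fibres of $f$. It thus defines a holomorphic section $s_M$ of $W$ over the smooth locus. We claim that $s_M$ is rational.

Consider the main component of $X'\times_BX'\to X'$. It has the diagonal $\delta$ as a section, so by (W) it is bimeromorphic to the pullback of $W$. On a resolution, the direct image of $M(\delta)$ is coherent of rank one. The horizontal part of the zero locus of its evaluation map is a meromorphic section, and this section corresponds to $s_M\circ f$. Hence $s_M$ is meromorphic, and it is rational by Chow's theorem.

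We thus have a homomorphism $\operatorname{Pic}X\to\mathrm{MW}$. If $M$ lies in its kernel, then $f_*\mu^*M$ is coherent of rank one on the projective variety $B$. So $M$ has a nonzero meromorphic section and comes from a divisor.

Combining (9), (10) and (11), we get
$$b_2(X)=\operatorname{rk}\operatorname{Pic}X\le\operatorname{rk}\mathrm{MW}+\operatorname{rk}\operatorname{Cl}(B_0)+3\sum_Ps_P\le3\rho(V)\le3C(N).$$
This proves Theorem B(1). ∎
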